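# First-order transition from composite fermionization to phase separation in trapped mixtures of mutually impenetrable bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N_{\rm A}$ repulsive bosons and $N_{\rm B}$ ideal bosons in a one-dimensional harmonic trap, with hard-core repulsion between the species. For $N_{\rm A}=2$ and every $N_{\rm B}\ge2$, we prove that the sharp crossover from composite fermionization to phase separation becomes a first-order transition at a unique finite coupling. For any fixed $N_{\rm A}\ge2$ and large $N_{\rm B}$, we prove that the minority atoms pass from one side of the ideal cloud to an even split between its two sides, at a coupling of exact order $(\ln N_{\rm B})^{-7/6}$. The jump in the slope of the energy grows as $(\ln N_{\rm B})^{1/6}$. The transition therefore persists at arbitrarily large atom numbers and moves toward zero coupling only logarithmically.

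---

Ultracold atoms can be confined to one dimension, prepared in samples of a few particles, and made to repel so strongly that they cannot pass each other [1–3]. In a mixture, the order of the species along the trap then becomes a conserved quantity. Finding the order chosen by the ground state is a basic problem of few-body physics [4]. It is hardest when some interactions are strong and others weak, because the mapping to free fermions is then unavailable.

Two ideal Bose gases with strong mutual repulsion form the composite-fermionized state [5,6]. Garcia-March *et al.* [7] found numerically, for two atoms of species A and up to five of species B, that repulsion within A turns this state abruptly into a phase-separated one with B in the center. They classified the change as a mesoscopic crossover, and a broader numerical study agreed [8]. Dehkharghani, Volosniev and Zinner found changes of ordering driven by the mass ratio [9]. With an adiabatic variational method, they also showed that two ideal impurities gather on the same side of a Bose gas [10,11]. A first-order demixing driven instead by the interspecies coupling has been reported in a quasi-condensate mixed with a Tonks–Girardeau gas [12].

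When all couplings are zero or infinite, the energies are equivalent to survival exponents of ordered Brownian particles. For one A atom, the leading large-$N_{\rm B}$ behavior is known [13]. For four particles, the exponents were computed in Ref. [14] and recently obtained analytically by Biroli [15]. Read as energies, they already imply a level crossing for $N_{\rm A}=N_{\rm B}=2$. To our knowledge, neither the existence of a transition for general $N_{\rm B}$ nor the dependence of its position on $N_{\rm B}$ has been established.

In this Letter we settle both questions. The proofs build states with several A atoms from the exact state with one A atom. That state is not known explicitly, but it has a monotonicity property strong enough to compare the competing orderings.

We use oscillator units and write $n=N_{\rm A}$, $N=N_{\rm B}\ge2$ and $g=g_{\rm A}\ge0$. With $h=-\frac12\partial_x^2+\frac12x^2$, the model of Ref. [7] for $g_{\rm B}=0$ is

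$$H=\sum_{i=1}^n h(x_i)+\sum_{j=1}^N\Big[h(y_j)-\tfrac12\Big]+g\sum_{i<k}\delta(x_i-x_k)+g_{\rm AB}\sum_{i,j}\delta(x_i-y_j).$$

Until the final discussion we take $g_{\rm AB}=\infty$, so the wavefunction vanishes at $x_i=y_j$. Each ordering of the species is then a separate problem with a nondegenerate positive ground state. Let $E_{a,b}(g)=E_{b,a}(g)$ be the lowest energy of the ordering ${\rm A}^b{\rm B}^N{\rm A}^a$. Define the one-atom energy and the binding energies by

$$\varepsilon=E_{1,0},\qquad J_a=a\varepsilon-E_{a,0}(0).$$

**Theorem 1.** *Let $n=2$ and $N\ge2$. There is a coupling $0<g_c<\infty$ such that the ground-state orderings are exactly ${\rm AAB}^N$ and its mirror image for $g<g_c$, and ${\rm AB}^N{\rm A}$ for $g_c<g<\infty$. At $g_c$ the derivative of the ground-state energy drops from a strictly positive value to zero.*

**Theorem 2.** *Fix $n\ge2$ and $0<\bar g<\infty$. There are constants $c,C>0$ such that the following hold for all sufficiently large $N$ and all $0\le g\le\bar g$.*

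*(i) If $g\le c(\ln N)^{-7/6}$, every ground-state ordering has all A atoms on one side of all B atoms.*

*(ii) If $g\ge C(\ln N)^{-7/6}$, the ground-state orderings are ${\rm A}^b{\rm B}^N{\rm A}^a$ with $|a-b|\le1$.*

*(iii) In between, $|a-b|$ decreases through at least one and at most $\lfloor n/2\rfloor$ first-order transitions. At each, the slope of the energy drops by an amount of order $(\ln N)^{1/6}$.*

*Moreover, $c/\ln N\le J_2\le J_n\le C/\ln N$.*

In particular, $g_c$ lies between two constant multiples of $(\ln N)^{-7/6}$.

Throughout, we divide wavefunctions by the Gaussian ground state of B. The B coordinates then carry the probability measure $d\gamma=\prod_j\pi^{-1/2}e^{-y_j^2}dy_j$, and their Hamiltonian is $K=\sum_jK_j$ with $K_j=-\frac12\partial_j^2+y_j\partial_j$ and $\partial_j=\partial/\partial y_j$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\gamma)$ at fixed A positions. Unmarked integrals run over all remaining variables, with Lebesgue measure for A and $\gamma$ for B.

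We first show that the B atoms form a single block in every ground-state ordering, for any $n$ and any finite $g$. Number the gaps defined by the sorted A atoms from $0$ to $n$, and put $N_k$ atoms of B in gap $k$. Given the A paths on an imaginary-time interval $[0,T]$, the B atoms are independent Ornstein–Uhlenbeck processes. Let $z_k$ be the probability that one of them stays in gap $k$. By the Feynman–Kac formula, the energy of the ordering is the decay rate in $T$ of $\mathbb E\prod_kz_k^{N_k}$, where $\mathbb E$ is the positive weight of the interacting A paths. Hölder's inequality gives

$$\mathbb E\prod_kz_k^{N_k}\le\prod_k\big(\mathbb E z_k^N\big)^{N_k/N}.\tag{1}$$

The energy is therefore at least a weighted mean of single-block energies.

This bound is strict when two gaps are occupied. If an interior gap is occupied, the two A paths bounding it never meet, and we may impose this condition in every factor on the right of (1). It is an additional Dirichlet wall, which strictly raises the energy associated with every other gap. If only gaps $0$ and $n$ are occupied, add the potentials $tN_n\sum x_i$ and $-tN_0\sum x_i$ to their respective factors. These cancel on the left of (1). For small $t>0$ both raise the energy, because the total center of mass has zero mean and so the mean of $\sum x_i$ has the sign of the side occupied by A. Hence the ground-state energy is $\min_{a+b=n}E_{a,b}(g)$.

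At $g=0$ we can exchange the roles of the species. Then $E_{a,b}(0)$ is the decay rate of $\mathbb E\,z_R^az_L^b$, where $z_R$ and $z_L$ are the weights of one A path to the right and to the left of all B paths. Hölder's inequality shows that $J_a$ is convex in $a$, with $J_0=J_1=0$. Also, $z_R$ decreases and $z_L$ increases with the B paths. Increasing functions of nonnegatively correlated Gaussian variables are nonnegatively correlated [16], so $\mathbb E\,z_R^az_L^b\le\mathbb Ez_R^a\,\mathbb Ez_L^b$. For $a,b\ge1$ with $a+b=n$, these facts give

$$E_{a,b}(0)\ge n\varepsilon-J_a-J_b\ge E_{n,0}(0)+J_2.\tag{2}$$

To go further we need the structure of the state with one A atom. Separation in polar coordinates shows that the normalized ground state in the cone $x>\max_jy_j$ is

$$\varphi(x,y)=F(x,y)e^{-x^2/2},\qquad \varepsilon=\nu+\tfrac12.$$

Here $F$ is positive and harmonic, vanishes on the boundary, and is homogeneous of degree $\nu\ge1$. For $x<\min_jy_j$ we put $F(x,y)=F(-x,-y)$.

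The function $F$ is the large-$T$ limit of the rescaled probability $S_T(x,y)$ that Brownian motion stays in the cone up to time $T$ [17]. It is therefore invariant under common translations, and it decreases when any $y_j$ approaches $x$. Two further properties follow by discretizing time. Gaussian transition kernels and the indicators of $x>y_j$ are log-concave and log-supermodular, the latter meaning $S(z\vee z')S(z\wedge z')\ge S(z)S(z')$ for coordinatewise maxima and minima. Both properties survive multiplication and integration over some of the variables [18,19]. Thus $\ln F$ is concave, and

$$\Lambda_{ij}:=\partial_i\partial_j\ln F\ge0\qquad(i\ne j).$$

We define forces $p_j$ and effective charges $q_j$ by

$$p_j=|\partial_j\ln F|,\qquad q_j(x)=(y_j-x)\,\partial_j\ln F=|x-y_j|\,p_j,\qquad P=\sum_jp_j=|\partial_x\ln F|.$$

They satisfy

$$0\le q_j\le1,\qquad\sum_jq_j=\nu<N.\tag{3}$$

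The sum rule is Euler's identity. For the upper bound, log-supermodularity shows that $-\partial_j\ln S_T$ only increases when the other B atoms are sent to $-\infty$. In that limit $S_T={\rm erf}[(x-y_j)/2\sqrt T]$, whose logarithmic derivative has modulus at most $1/(x-y_j)$. Finally, $\nu=N$ would force $F\propto\prod_j(x-y_j)$, which is not harmonic for $N\ge2$.

The key property is that charge moves toward the nearest B atoms as A approaches the cloud. Differentiating the sum rule gives $\partial_j\ln F=-\sum_i(y_i-x)\Lambda_{ij}$. Translation invariance gives $\partial_x\partial_j\ln F=-\sum_i\Lambda_{ij}$. Hence $\partial_xq_j=\sum_i(y_i-y_j)\Lambda_{ij}$, and for any fixed numbers $\theta_j$ ordered like the $y_j$,

$$\partial_x\sum_j\theta_jq_j=-\sum_{i<j}(\theta_i-\theta_j)(y_i-y_j)\Lambda_{ij}\le0.\tag{4}$$

Homogeneity and permutation symmetry give $q_j\to\nu/N$ as $x\to\pm\infty$. Therefore, if $x'<y_j<x$ for all $j$,

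$$\sum_j\theta_jq_j(x')\le\frac\nu N\sum_j\theta_j\le\sum_j\theta_jq_j(x).\tag{5}$$

We now build comparison functions from $F$. Let $\Xi$ be positive in a cone with hard walls, vanish on the walls, and be homogeneous of degree $d$. Inside the cone,

$$(H-d-\tfrac n2)\,\Xi e^{-\sum x_i^2/2}=-\tfrac12(\Delta\Xi)\,e^{-\sum x_i^2/2}.$$

By the usual local-energy bounds, the lowest energy is at least $d+n/2$ if $\Delta\Xi\le0$, and at most $d+n/2$ if $\Delta\Xi\ge0$. Below, primes on $p_j,q_j,P$ mean evaluation at $x'$.

For two impenetrable A atoms on the same side, $y_j<x<x'$, take $\Xi=F(x,y)F(x',y)R$ with $R=x'-x$. Writing $s_j=x-y_j$, we find

$$-\frac{R\,\Delta\Xi}{2\Xi}=P-P'-R\sum_jp_jp_j'
=\sum_j\frac{q_j-q_j'}{s_j}+\sum_jq_j'(1-q_j)\Big(\frac1{s_j}-\frac1{s_j+R}\Big).$$

The first sum is nonnegative by (4) with $\theta_j=1/s_j$, and the second by (3). Thus

$$E_{2,0}(\infty)\ge2\varepsilon+1.\tag{6}$$

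For atoms on opposite sides, $x'<y_j<x$, take $\Xi=F(x,y)F(x',y)R^\alpha$ with $R=x-x'$. Then

$$\frac{\Delta\Xi}{2\Xi}=\frac{\alpha(\alpha-1)}{R^2}+\frac{\alpha(P+P')}R-\sum_jp_jp_j'.\tag{7}$$

Since $\ln F$ is concave and symmetric in the $y_j$, the numbers $p_j$ and $-p'_j$ are ordered like the $y_j$. Applying (5) gives

$$R\sum_jp_jp_j'=\sum_j(q_jp_j'+q_j'p_j)\le\frac\nu N(P+P'),$$

$$P+P'\ge\frac\nu N\sum_j\Big(\frac1{x-y_j}+\frac1{y_j-x'}\Big)\ge\frac{4\nu}R.$$

So (7) is nonnegative when $\alpha$ is the positive root of

$$\alpha(\alpha-1)+4\nu(\alpha-\nu/N)=0.$$

Because $1\le\nu<N$, this root satisfies $\nu/N<\alpha<1$ and $\alpha\le4\nu/(3N)$.

For more A atoms, take one factor $F$ per atom and one factor $R^\alpha$ per pair on opposite sides. Each such pair contributes (7). The remaining cross terms have the form $\sum_jp_jp_j'$ for atoms on the same side, or $\alpha^2/(RR')$ for pairs sharing an atom, and are nonnegative. Hence

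$$E_{a,b}(0)\le n\varepsilon+ab\,\alpha.\tag{8}$$

Finally, let $\rho(y)=\int\varphi^2dx$ and $\varphi=\sqrt\rho\,\chi$. The normalized trial state $\sqrt\rho\,\chi(x_1,y)\chi(x_2,y)$ contains the energy of $\chi$ twice but that of $\sqrt\rho$ only once. All cross terms vanish because $\int\chi\nabla_y\chi\,dx=0$. Since $\rho$ is not constant,

$$J_2\ge\tfrac12\int|\nabla\sqrt\rho|^2d\gamma>0.\tag{9}$$

These bounds prove Theorem 1. The energy $E_{1,1}$ does not depend on $g$, because the A atoms cannot meet. Equations (2), (6), (8) and (9) give

$$E_{2,0}(0)<2\varepsilon\le E_{1,1}\le2\varepsilon+\alpha<2\varepsilon+1\le E_{2,0}(\infty).\tag{10}$$

The simple eigenvalue $E_{2,0}(g)$ is analytic in $g$ and tends to $E_{2,0}(\infty)$. Its derivative is the expectation of $\delta(x_1-x_2)$, which is strictly positive at finite $g$. It therefore crosses $E_{1,1}$ exactly once, with nonzero slope. ∎

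The case $N=2$ gives an independent check. There $\nu=3/2$ and $\alpha=(\sqrt{43}-5)/2$, so (10) requires $E_{2,0}(0)<4$, $4\le E_{1,1}\le4.779$ and $E_{2,0}(\infty)\ge5$. The exponents in Refs. [14,15] correspond to the energies $3.390$, $4.748$ and $5.143$.

We next increase the population of B at fixed $n$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $N$, and $X\asymp Y$ means that both inequalities hold. Let $\lambda(t)$ be the lowest Dirichlet eigenvalue of $K_1$ on $(-\infty,t)$. It is the escape rate of the Ornstein–Uhlenbeck process, with the standard asymptotic form $\lambda(t)\sim te^{-t^2}/\sqrt\pi$. We define the edge $L$ of the cloud by

$$N\lambda(L)=2nL^2.$$

Then $Ne^{-L^2}\asymp L$ and $L^2\sim\ln N$. In particular,

$$N\gamma(y_1>x-2/L)\lesssim e^{-L(x-L)}\qquad(x\ge L).\tag{11}$$

Let $\mathcal A$ be the normalized Dirichlet ground state of $-\frac12\partial_\xi^2+\xi$ on $\xi>0$, a shifted Airy function, and let $I=\int\mathcal A^4$. We will prove

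$$\partial_gE_{a,b}=[I+o(1)]\,L^{1/3}\Big[\binom a2+\binom b2\Big]\quad\text{uniformly for }0\le g\le\bar g,\tag{12}$$

$$L^{-2}\lesssim J_2\le J_n\lesssim L^{-2}.\tag{13}$$

Theorem 2 follows from these estimates. By (2) and (12), every two-sided ordering lies above $E_{n,0}(g)$ by at least $J_2-CgL^{1/3}$. This is positive for $g\le cL^{-7/3}$, which gives (i). By (2), (8) and (13), all the energies $E_{a,b}(0)$ lie within $O(L^{-2})$ of $n\varepsilon$. The integer in brackets in (12) increases strictly with $|a-b|$, so the most even ordering is lowest for $g\ge CL^{-7/3}$, which gives (ii). The same strict ordering of the slopes gives (iii).

The difficulty in (13) is that $J_n$ is a difference of energies of order $L^2$, so the one-atom energy must be cancelled exactly. We prove (12) and (13) in six steps.

*Step 1: one atom at the edge.* Let $e(t)$ and $f_t$ be the lowest Dirichlet eigenvalue and normalized positive eigenfunction of $h$ on $(t,\infty)$, with $f_t$ extended by zero. Under the substitution $x=L+L^{-1/3}\xi$,

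$$L^{-2/3}(h-L^2/2)=-\tfrac12\partial_\xi^2+\xi+\tfrac12L^{-4/3}\xi^2.$$

For $t=L+O(1/L)$, it follows that $e(t)=L^2/2+O(L^{2/3})$, that $L^{-1/6}f_t\to\mathcal A$ in $H^1(d\xi)$, and that $\int f_t\,dx\lesssim L^{-1/6}$. Moving the wall gives

$$e'(t)=\tfrac12f_t'(t)^2=\int xf_t^2\sim L.$$

The function $f_t$ is concave up to its maximum and decreases afterwards. Therefore

$$f_t\lesssim L^{-1/2}\beta,\qquad\beta(x):=\min\{1+L(x-L)_+,\,L^{2/3}\}.\tag{14}$$

For an upper bound on $\varepsilon$ we use an adiabatic product, as in Ref. [10]. Take $f_L(x)\prod_j\eta_x(y_j)$, where $\eta_x(y)$ is $\min\{1,L(x-y)_+\}$ normalized in $L^2(\gamma)$. Its energy exceeds $e(L)$ by

$$\frac N2\int f_L^2\big(\|\partial_x\eta_x\|^2+\|\partial_y\eta_x\|^2\big)\lesssim L^2\int_L^\infty f_L^2\,e^{-L(x-L)}dx\lesssim1.$$

For lower bounds, let $u$ be the normalized ground state of any single-block ordering with at most $n$ atoms of A, and let $E$ be its energy. Reflect the coordinates of the left atoms and put $\psi=\|u\|$. Whenever some $x_i<L$, we have $\frac12\|\nabla_yu\|^2\ge N\lambda(L)\psi^2$. With $\tilde h=h+L^2\mathbf 1_{x<L}$, the inequality $|\nabla\psi|\le\|\nabla_xu\|$ and Kato's inequality give

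$$E\ge\tfrac14\int|\nabla_yu|^2+\int\psi\sum_i\tilde h_i\psi,\qquad\Big(\sum_i\tilde h_i-E\Big)\psi\le0.\tag{15}$$

The ground state $\zeta$ of $\tilde h$ has an energy $\tilde e\in(L^2/2,e(L)]$. It obeys $\zeta''\ge L^2\zeta/4$ for $x<L$, so $\zeta'(L)\ge L\zeta(L)/2$. Continue $\zeta|_{x>L}$ to the left as a solution of $h\zeta=\tilde e\zeta$. The continuation is concave and vanishes at some $t\in[L-2/L,L)$. Hence $\tilde e=e(t)\ge e(L)-O(1)$.

Since $\tilde e\le\varepsilon\le e(L)+O(1)$, we conclude that

$$\varepsilon=e(\ell)=\tilde e+O(1)\quad\text{for some }\ell=L+O(1/L).$$

From now on $f=f_\ell$. This function has exactly the same energy as $\varphi$.

*Step 2: the distribution of the A atoms.* In the variable $\xi$,

$$L^{-2/3}(\tilde h-L^2/2)\ge-\tfrac12\partial_\xi^2+\xi_++\tfrac12L^{4/3}\mathbf 1_{\xi<0}.$$

Suppose that $E\le(a+b)e(L)+o(L^{2/3})$. By (15), the rescaled functions $\psi$ are bounded in $H^1$, do not escape to infinity, and have vanishing weight where any $\xi_i<0$. Every limit point minimizes the Dirichlet Airy energy, so $\psi\to\prod_i\mathcal A(\xi_i)$ in $L^2$ after rescaling. The $H^1$ bound implies that the traces on $\xi_i=\xi_k$ also converge in $L^2$. The Hellmann–Feynman theorem then gives (12). The hypothesis holds at $g=0$ by (8). It then holds uniformly for $g\le\bar g$, because concavity gives $E(g)\le E(0)+gE'(0)=E(0)+O(L^{1/3})$.

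Now take $g=0$, with all $a$ atoms on the right. Since $E\le a\varepsilon$, Eq. (15) gives

$$\int|\nabla_yu|^2\lesssim1.\tag{16}$$

It also gives $\psi\le e^{-\tau(\sum\tilde h_i-E)}\psi$, which we apply twice with $\tau=L^{-2/3}$. Comparison with the free heat kernel first yields $\psi\lesssim L^{a/6}$. The second application supplies, for each atom, the Brownian average of $e^{-L^2\sigma/2}$, where $\sigma$ is the time spent below $L$ during $[0,\tau]$. For a path starting at or below $L$, the arcsine law bounds this average by $C/(L\sqrt\tau)$. A path starting at $x>L$ avoids $L$ until time $\tau/2$ with probability at most $C(x-L)/\sqrt\tau$. The average is thus $\lesssim L^{-2/3}\beta(x)$, and

$$\psi\lesssim\prod_iL^{-1/2}\beta(x_i).\tag{17}$$

For one atom we write $\psi_1=\|\varphi\|$. Equation (15) gives $\psi_1''\ge L^2\psi_1/4$ below $L$, so

$$\psi_1(x)\lesssim L^{-1/2}e^{-L(L-x)/2}\qquad(x\le L).\tag{18}$$

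We will also use the localization identity, valid for Lipschitz weights $k$,

$$\mathcal Q[k\varphi]=\tfrac12\int|\nabla k|^2\varphi^2,\qquad\mathcal Q[v]:=\int\Big[\tfrac12|\nabla v|^2+\big(\tfrac12x^2-\varepsilon\big)v^2\Big].\tag{19}$$

*Step 3: the lower bound on $J_2$.* Choose $t=L+O(1/L)$ with $t\ge L$ and $e(t-1/L)\ge\varepsilon+1$, and let $\mu=\int_{x<t}\psi_1^2$. In (19), let $k(x)$ rise linearly from 0 to 1 on $[t-1/L,t]$. This gives $1-\mu\le L^2\mu/2$, so $\mu\gtrsim L^{-2}$.

Let $m(y_1)^2$ be the average of $\rho$ over $y_2,\dots,y_N$, so that $\|m\|=1$. The function $\varphi$ decreases in $y_1$ and vanishes for $y_1\ge x$. Hence $\gamma(y_1<t)\,m(t)^2\le1-\mu$. Since $\gamma(y_1>t)\lesssim1/N$, we obtain $1-m(t)\gtrsim L^{-2}$.

The function $(m-m(t))_+$ vanishes for $y_1\ge t$ and has norm at least $1-m(t)$. By (9) and the Cauchy–Schwarz inequality,

$$J_2\ge\frac N2\|m'\|^2\ge N\lambda(t)\,[1-m(t)]^2\gtrsim L^2L^{-4}.$$

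This is the lower bound in (13).

*Step 4: the cloud is disturbed only when A is near the edge.* Put $G(x)=\|\nabla_y\varphi(x)\|$. We claim that

$$\int_L^\infty\beta^{16}G^2dx\lesssim1.\tag{20}$$

Jensen's inequality applied to $\mathbb Ez^N$ gives $\nu_{N-1}\ge(1-1/N)\nu_N$. Removing one B atom therefore lowers $\varepsilon$ by at most $\nu/N=o(1)$. As quadratic forms on the cone,

$$\mathcal Q\ge K_j-o(1)\ge\tfrac12(y_j^2-1)-o(1).\tag{21}$$

The derivative $w_j=\partial_j\varphi$ solves $(K+h-\varepsilon+1)w_j=0$ inside the cone. We estimate it by Agmon's method [20]. With $s_j=x-y_j$, set

$$\omega_j=\min\big\{e^{L[x-\min(y_j,L)]/8},\,L^7\big\},\qquad k_j=\omega_j\min\{Ls_j,1\}.$$

By (3), $|k_jw_j|\le L^8\varphi$, so Hardy's inequality removes the boundary terms in the localization identity for $w_j$. Together with (21), that identity gives

$$\tfrac14\int(1+y_j^2)k_j^2w_j^2\le\tfrac12\int|\nabla k_j|^2w_j^2\le\frac{L^2}{32}\int_{\omega_j<L^7}k_j^2w_j^2+2L^2\int_{s_j<1/L}\omega_j^2w_j^2.$$

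Where $y_j\ge L/2$, the first term on the right is at most half of the left side. Where $y_j<L/2$, the condition $\omega_j<L^7$ forces $x<0.6L$. Equations (18) and (19), with a cutoff supported in $x<0.7L$, give $\int_{x<0.6L}G^2\lesssim e^{-cL^2}$. Therefore

$$\sum_j\int(1+y_j^2)k_j^2w_j^2\lesssim L^2M+1,\qquad M:=\sum_j\int_{s_j<1/L}\omega_j^2w_j^2.\tag{22}$$

The part of $M$ with $x\le L+1/L$ is bounded by (16). For the rest, use (19) and the first inequality in (21) with

$$k=e^{L(x-L)/8}\min\{1,L(x-L)_+\}\min\{1,(2-Ls_j)_+\}.$$

Because $\varphi$ decreases in $y_j$, the weight of $\varphi^2$ on $y_j>x-2/L$ is at most $\gamma(y_j>x-2/L)\,\psi_1^2(x)$. By (11) and (17),

$$M\lesssim1+L^2\int_L^\infty e^{L(x-L)/4}e^{-L(x-L)}\,L^{-1}\beta^2dx\lesssim1.$$

For $x\ge L$ we always have $\beta^8\lesssim\omega_j$, and we have $\beta^8\le\omega_j/L$ when $y_j<L/2$. Thus $\beta^{16}\lesssim L^{-2}(1+y_j^2)k_j^2$ outside the layer $s_j<1/L$, while the layer contributes at most $CM$. Equation (22) now proves (20).

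*Step 5: a Wronskian estimate.* For $x>\ell$, let $v=\varphi/f$ and

$$W=f\,\partial_x\varphi-f'\varphi=f^2\partial_xv,\qquad D=\|W\|^2/f^2.$$

We claim that

$$\int_\ell^\infty\beta^2\|W\|\,dx\lesssim L^{-1}.\tag{23}$$

Since $f$ and $\varphi$ have the same energy, $-\frac12\partial_x(f^2\partial_xv)+f^2Kv=0$. Test this equation on $x>x_0$ against $v(x,y)-v(x_0,y)$. This function vanishes at $x=x_0$. It also vanishes on every wall $y_j=x$, because $v(x_0,y)=0$ for $y_j\ge x_0$. For almost every $x_0>\ell$ we obtain

$$\int_{x_0}^\infty D\le\int_{x_0}^\infty f^2\langle\nabla_yv(x),\nabla_yv(x_0)\rangle\,dx\le\frac{G(x_0)}{f(x_0)}\int_{x_0}^\infty fG.\tag{24}$$

Equation (14) and $\int f^2=1$ give $\int f^2\beta^{-4}\lesssim L^{-2}$. With (20), this implies $\int_L^\infty fG\lesssim L^{-1}$.

Let $x_*=\max(\ell,L)+1/L$. On $[x_*,x_*+L^{-1/3}]$ we have $f\gtrsim L^{-1/2}$. Indeed, $f$ has a single maximum, and the bound holds at the left end because $f'(\ell)\asymp L^{1/2}$ and at the right end by the Airy limit. On this interval the right side of (24) is therefore $\lesssim L^{-1/2}G(x_0)$. Put $k=\min\{L(x-x_*)_+,L^{2/3}\}$ and integrate (24) against $(k^8)'$:

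$$\int k^8D\lesssim L^{1/2}\int_{x_*}^{x_*+L^{-1/3}}\beta^7G\lesssim1.$$

The last inequality uses (20) and the bound $\int\beta^{-2}\lesssim L^{-1}$ on this interval.

For $x\ge x_*+1/L$ we have $\beta\lesssim k$. This range contributes at most $C(\int f^2\beta^{-4})^{1/2}(\int k^8D)^{1/2}\lesssim L^{-1}$ to (23). The remaining interval has length $O(1/L)$, and on it $\|W\|\lesssim L^{-1/2}\|\partial_x\varphi\|+1$. Equations (17)–(19), with a cutoff of slope $L$, bound $\int\|\partial_x\varphi\|^2$ there by a constant. This interval also contributes $O(L^{-1})$, which proves (23).

*Step 6: the upper bound on $J_n$.* Let $u$ be the ground state at $g=0$ with all $n$ atoms on the right. On the sector $\Omega=\{x_1<\dots<x_n\}$, test its equation against

$$S=\varphi(x_1,y)\prod_{i\ge2}f(x_i).$$

Away from the planes $x_i=\ell$, the function $S$ solves the Schrödinger equation with energy $n\varepsilon$. On integrating by parts, the terms on $x_i=x_{i+1}$ cancel for $i\ge2$. Those on $x_i=\ell$ vanish for $i\ge3$, because then $f(x_2)=0$. What remains is the exact identity

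$$-J_n\int_\Omega uS=\frac12\int_{\ell<x_1=x_2}\langle u,W(x_1)\rangle\prod_{i\ge3}f(x_i)-\frac{f'(\ell)}2\int_{x_1<x_2=\ell}\langle u,\varphi(x_1)\rangle\prod_{i\ge3}f(x_i).$$

Both integrals on the right are over the ordered variables $x_1,x_3,\dots,x_n$. We bound $\|u\|$ by (17). Each variable $x_i$ with $i\ge3$ contributes $\int L^{-1/2}\beta f\lesssim1$. Using (18) and (23),

$$J_n\int_\Omega uS\lesssim L^{-1}\int_\ell^\infty\beta^2\|W\|+L^{-1/2}\int_{-\infty}^\ell\psi_1\lesssim L^{-2}.\tag{25}$$

It remains to bound the overlap from below. The Gaussian Poincaré inequality gives

$$\int\|\varphi-\langle\varphi,1\rangle\|^2dx\le\int_{x<L+L^{-1/2}}\psi_1^2+\tfrac12\int_{x>L+L^{-1/2}}G^2,$$

which tends to zero by (17), (18) and (20). By Step 2, both $\psi_1-f$ and $\psi-\prod_if(x_i)$ tend to zero in $L^2$. Hence $\varphi-f\to0$ in $L^2$, and

$$n!\int_\Omega uS=\int\psi\,\langle u,1\rangle+o(1).$$

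For $r\ge0$ with $\|r\|=1$, the Gaussian logarithmic Sobolev inequality [21] states that $\int r^2\ln r^2\,d\gamma\le\|\nabla r\|^2$. Jensen's inequality then gives $\langle r,1\rangle\ge e^{-\|\nabla r\|^2/2}$. We apply this to $r=u/\psi$ and use Jensen's inequality once more:

$$\int\psi\,\langle u,1\rangle\ge\exp\Big(-\tfrac12\int|\nabla_yu|^2\Big).$$

By (16), the right side is bounded below by a positive constant. Equation (25) now gives $J_n\lesssim L^{-2}$, which completes the proof of Theorem 2. ∎

Finally, we relate these results to the smooth curves of Ref. [7], where $n=2$. At finite $g_{\rm AB}$ the ground state is nondegenerate, and its energy $E$ is analytic and concave in $g$. As $g_{\rm AB}\to\infty$, this energy increases to $\min\{E_{2,0}(g),E_{1,1}\}$ by monotone convergence of quadratic forms. Concavity implies that $\partial_gE$ converges for every $g\ne g_c$. The interaction energy $\langle U_{\rm A}\rangle=g\,\partial_gE$ thus tends to a function that jumps to zero at $g_c$. The observed crossover is a level crossing rounded by tunneling between orderings, and the energy plateau beyond it is exactly flat in the hard-core limit.

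In conclusion, for two repulsive bosons and any number $N_{\rm B}\ge2$ of ideal bosons that they cannot pass, composite fermionization and phase separation are separated by a single first-order transition. For any fixed number of minority atoms and large $N_{\rm B}$, a binding energy of order $1/\ln N_{\rm B}$ competes with a repulsion of order $g_{\rm A}(\ln N_{\rm B})^{1/6}$. This places the transitions at $g_{\rm A}\asymp(\ln N_{\rm B})^{-7/6}$. We have not determined the prefactor in this law. The orderings for $N_{\rm A}>2$ at moderate $N_{\rm B}$, and the effect of interactions within B, also remain open.
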